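\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\br}{\mathbf r}
\newcommand{\tw}{\langle p\rangle}
\let\bar\overline

\title[Torsion in the cohomology of line bundles]{On the torsion in the cohomology of line bundles over certain flag schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
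We study the integral cohomology of line bundles on the $\SL_{d+1}$-scheme of flags made of a line and a hyperplane. For every weight space, we give a formula for the order of the torsion subgroup, and we determine its $p$-primary part up to isomorphism for every prime $p\ge d$. For $\SL_3$ we obtain all invariant factors in closed form, and in particular the Smith normal form of the Carlitz matrices.
\end{abstract}
\maketitle

\section*{Introduction}

Let $d\ge2$ and $m,n\in\N$. Write $S_m$ for the group of integral forms of degree $m$ in $X_0,\dots,X_d$, and $\Delta_r$ for the free abelian group on the monomials of degree $-r$ in $Y_0,\dots,Y_d$ whose exponents are all negative. Multiplication by $\sum X_i\otimes Y_i$ defines a map
\[
\phi:S_{m-1}\otimes\Delta_{n+d+1}\to S_m\otimes\Delta_{n+d}.
\]
Its kernel and cokernel are the cohomology groups $H^{d-1}(\mu)$ and $H^d(\mu)$ of the line bundle of weight $\mu=m\omega_1-(n+d)\omega_d$ on the flag scheme of $G=\SL_{d+1}$ over $\Z$. The other cohomology groups vanish \cite[\S2]{Liu}. The kernel is free and all ranks are known, so the problem is to find the torsion of $H^d(\mu)$.

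Liu \cite{Liu} presented each weight space of $H^d(\mu)$ by a matrix of multinomial coefficients. On the wall $m=n$, a determinant of Proctor \cite{Proc} then gives its order. Later work concerns coefficients in a field. Liu and Polo \cite{LP} treated small $n$, Gao and Raicu \cite{GR} characterized the vanishing, and Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR} found all the characters. This last result gives the number of cyclic factors of the $p$-primary torsion, but not their orders. We prove the following.
\begin{itemize}
\item For all $d,m,n$, the order of the torsion of every weight space is given by an explicit product (Proposition \ref{order}).
\item For all $d,m,n$ and every prime $p\ge d$, the orders of the individual $p$-primary cyclic factors are given by a recursion on $p$-adic digits (Proposition \ref{structure}).
\item For $G=\SL_3$, all invariant factors have a closed form (Proposition \ref{sl3}).
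\end{itemize}
The main tool is a Frobenius descent over $\Z_p$, valid for all primes (Proposition \ref{descent}). For $p<d$ we obtain the order of the $p$-primary part but not its isomorphism type. We show in Section \ref{small} that this remaining problem contains the determination of the $2$-part of the sandpile groups of hypercubes.

\section{Notations}

\subsection{}
Put $[c]=(z^c-z^{-c})/(z-z^{-1})$. For $\ba\in\N^{d+1}$, set $|\ba|=\sum a_i$ and define integers $g_c(\ba)=-g_{-c}(\ba)$ by
\[
\sum_{c\in\Z}g_c(\ba)z^c=(z-z^{-1})\prod_i[a_i+1].
\]
For $q\ge2$, let $E_q(\ba)$ be the set of $\bb\in\N^{d+1}$ such that all the numbers
\[
r_i=q-1-|a_i+1-q(b_i+1)|
\]
are non-negative. There are at most two choices for each $b_i$, and $b_i\le a_i/q$. For $\bb\in E_q(\ba)$ we write $\br=(r_0,\dots,r_d)$ and
\[
\Phi^q_{\ba,\bb}(x)=\sum_{j\ge0}g_{x+2qj}(\br)\qquad(x\in\Z).
\]

\subsection{}
Fix a prime $p$. A bar denotes reduction modulo $p$. By a \emph{lattice} we mean a free $\Z_p$-module $M=\bigoplus_{h\in\Z}M_h$ of finite rank, with an operator $f:M_h\to M_{h-2}$, such that $M_\Q=M\otimes\Q_p$ is a direct sum of strings. A \emph{string of length $c$} has a basis $v,fv,\dots,f^{c-1}v$ of weights $c-1,c-3,\dots,1-c$, with $f^cv=0$. Thus $M_\Q$ is an $\mathfrak{sl}_2$-module, with $ef^jv=j(c-j)f^{j-1}v$.

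Morphisms preserve weights and commute with $f$, hence with $e$. They form a module of rank $\langle\ch M,\ch M'\rangle$, for the scalar product in which $[1],[2],\dots$ are orthonormal. On tensor products, $f$ acts as $f\otimes1+1\otimes f$. We write $M\tw$ for $M$ with $f$ replaced by $-pf$.

The maps $f:M_{u+1}\to M_{u-1}$ and $e:(M_\Q)_{u-1}\to(M_\Q)_{u+1}$ are said to be at \emph{position} $u$. Let $K_u(M)$ be the torsion of the cokernel of $f$ at position $u$. The Casimir operator $\Omega$ acts by $c^2$ on strings of length $c$, and
\begin{equation}\label{cas}
\Omega=4ef+u^2\ \text{ on }M_{u+1},\qquad \Omega=4fe+u^2\ \text{ on }M_{u-1}.
\end{equation}

We call $M$ \emph{admissible} if it is stable under all $e^{(k)}=e^k/k!$. It is an \emph{$\SL_2$-lattice} if it is also stable under all $f^{(k)}$. The lattice $\delta_c=\Z_p[x]/(x^c)$, with $f=x$, is admissible, because
\begin{equation}\label{ek}
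e^{(k)}x^j=k!\binom jk\binom{c-1-j+k}{k}x^{j-k}.
\end{equation}

\subsection{}
We use the following standard facts about $\SL_2$ over $\mathbb F_p$ and $\Z_p$ (see \cite{Jan}, Chapters II.2--4, II.B and II.E). Let $V(\lambda)$ and $T(\lambda)$ be the Weyl module and the indecomposable tilting module of highest weight $\lambda$ over $\Z_p$. Tensor products preserve Weyl filtrations and tilting modules, and every tilting module over $\mathbb F_p$ lifts to $\Z_p$. If $M$ has a Weyl filtration and $T$ is tilting, then $\dim\Hom_{\SL_2}(\bar M,\bar T)=\langle\ch M,\ch T\rangle$.

One has $T(\lambda)=\delta_{\lambda+1}$ for $\lambda<p$. Write $\St=\bar\delta_p$, and let ${}^{(1)}$ denote the Frobenius twist. For $0\le r<p$,
\[
\bar V(p-1+p\lambda)=\St\otimes\bar V(\lambda)^{(1)},\qquad
\bar T(p-1+r+p\lambda)=\bar T(p-1+r)\otimes\bar T(\lambda)^{(1)},
\]
and $\bar T(p-1+r)$ is a direct summand of $\St\otimes\bar\delta_{r+1}$.

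\section{Description of the weight spaces}

\subsection{}
The weight spaces of $\phi$ are indexed by the $\ba\in\N^{d+1}$ with $|\ba|=m+n-1$. They are spanned by the monomials $\prod X_i^{j_i}Y_i^{-1-a_i+j_i}$. As in \cite{KMRR}, we send such a monomial to $\prod x_i^{j_i}$. Then $H^d(\mu)_\ba$ becomes the component of degree $m$ of
\[
\Z[x_0,\dots,x_d]\big/\big(x_0^{a_0+1},\dots,x_d^{a_d+1},\,x_0+\dots+x_d\big).
\]
Its rank is $\max(0,g_{n-m}(\ba))$. We denote its torsion subgroup by $K_{n-m}(\ba)$. The $p$-primary part of $K_u(\ba)$ is $K_u(A)$, where
\[
A=A(\ba)=\delta_{a_0+1}\otimes\dots\otimes\delta_{a_d+1}.
\]
This lattice is admissible and has $g_c(\ba)$ strings of length $c$. It is self-dual, so $K_u(\ba)\cong K_{-u}(\ba)$. From now on, weights are those of $\mathfrak{sl}_2$.

\subsection{}\label{digits}
Write $a+1=qc+r$ with $0\le r<q$. Sort the monomials $x^{qk+j}$, $0\le j<q$, according to whether $j<r$ or $j\ge r$. This identifies the $\Z_p$-module $\delta_{a+1}$ with $(\delta_{c+1}\otimes\delta_r)\oplus(\delta_c\otimes\delta_{q-r})$. Hence, as $\Z_p$-modules,
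\begin{equation}\label{dec}
A=\bigoplus_{\bb\in E_q(\ba)}B_\bb\otimes W_\bb,\qquad B_\bb=A(\bb),\quad W_\bb=A(\br).
\end{equation}
Here $(B_\bb)_v\otimes(W_\bb)_h$ has weight $qv+h$. The power sum $L_{qj}=\sum x_i^{qj}$ acts as $L_j\otimes1$; in particular $L_q=f\otimes1$.

Unless stated otherwise we take $q=p$, so that $W_\bb$ is tilting. We call $v$ the \emph{level} of $(B_\bb)_v\otimes W_\bb$. A map is \emph{filtered} if its reduction modulo $p$ does not raise levels. We then write $\gr$ for the level-preserving part of that reduction. One has
\begin{equation}\label{frame}
e^{(k)}\equiv1\otimes e^{(k)}\pmod p,\qquad f\text{ is filtered},\qquad \gr f=1\otimes f .
\end{equation}
It suffices to check this in one variable. There the first assertion follows from \eqref{ek}. The others hold because multiplication by $x$ lowers the level whenever $j$ passes from $r-1$ to $r$ or from $p-1$ to $0$.

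\subsection{}
For a lattice $M$, consider the following submodules of $M_\Q$:
\[
\Gamma M=\sum_{k\ge0}f^{(k)}M,\qquad \Gamma_+M=\sum_{k\ge1}f^{(k)}M,\qquad \Gamma'M=\sum_{k\ge0}p^{-k}f^{(k)}M .
\]
For $0\le i<p$, the operator $f^{(pk+i)}$ is a unit times $f^i(f^p/p)^{(k)}$. Hence
\begin{equation}\label{gammap}
\Gamma M=\sum_{k\ge 0}(f^p/p)^{(k)}M .
\end{equation}
If $T$ is an $\SL_2$-lattice, then $\exp(sf)$ is an automorphism of $T[s]$. Comparing coefficients of $s$ gives
\begin{equation}\label{tensor}
\Gamma(M\otimes T)=\Gamma M\otimes T,\qquad \Gamma'(M\otimes T\tw)=\Gamma'M\otimes T .
\end{equation}

We say that $M$ has \emph{property} (W) if $M\cap fM_\Q\subset\Gamma_+M$. This means that $\Gamma M/\Gamma_+M$ is torsion free. Equivalently, $\Gamma M$ is generated under the $f^{(k)}$ by as many homogeneous elements as there are strings. The property passes to direct sums and summands.

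\begin{lemma}\label{weyl}
Let $M$ be admissible. Then $\Gamma M$ is an $\SL_2$-lattice and $\Gamma M/\Gamma_+M$ vanishes in negative weights. Property \textup{(W)} holds if and only if $\Gamma M$ has a Weyl filtration. In that case:
\begin{enumerate}
\item There are $v_i\in M_{\lambda_i}$ such that the $f^{(k)}v_i$, $0\le k\le\lambda_i$, form a basis of $\Gamma M$.
\item With the operator $f/p$, the module $\Gamma'M$ is an $\SL_2$-lattice with a Weyl filtration. The length of $(\Gamma'M/\Gamma M)_h$ is $\sum_{k\ge1}\rk(f^k:M_{h+2k}\to M_h)$.
\item If a linear form $\psi:M\to\Z_p$ satisfies $\psi(f^kM)\subset p^k\Z_p$ for all $k$, then it is congruent modulo $p$ to a form vanishing on $fM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Gamma^\lambda=\sum_{k\ge0,\,h\ge\lambda}f^{(k)}M_h$. It is stable under the $e^{(k)}$ by the commutation formula for divided powers. The $\SL_2$-module $\Gamma^\lambda/\Gamma^{\lambda+1}$ has weights $\le\lambda$, so it vanishes if $\lambda<0$. This proves the first assertion.

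A Weyl filtration clearly implies (W). Conversely, assume (W), and lift a homogeneous basis of $\Gamma M/\Gamma_+M$ to elements $v_i\in M_{\lambda_i}$. The $v_i$ of weight $\lambda$ are highest weight vectors generating $\Gamma^\lambda/\Gamma^{\lambda+1}$. So this module is a quotient of the corresponding sum of copies of $V(\lambda)$. The ranks agree, so it equals that sum. This gives the filtration and (1).

Since $f^{(k)}M_\lambda\subset\Gamma^\lambda$, its elements are combinations of the $f^{(j)}v_i$ with $j\ge k$. Hence the $p^{-k}f^{(k)}v_i$ form a basis of $\Gamma'M$, which gives the length in (2). Moreover $\Gamma'M$ is an $\SL_2$-lattice for $(pe,f/p)$ and is generated by the $v_i$. So it has (W), and therefore a Weyl filtration.

In (3) we have $\psi(\Gamma_+M)\subset p\Z_p$, because $p^k/k!\in p\Z_p$ for $k\ge1$. So $\bar\psi$ factors through the free module $M/(M\cap fM_\Q)$, and it lifts to a form on that module.
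\end{proof}

\subsection{}\label{blocks}
Let $M$ be admissible, with all its weights of the same parity. It is the direct sum of its \emph{blocks} $M^c$, where $M^c$ contains the strings of length $\equiv\pm c\pmod p$. For odd $p$ the blocks lift the generalized eigenspaces of $\bar\Omega$; for $p=2$ only one block is non-zero. By \eqref{cas}, $e$ and $f$ are bijective on $M^c$ at every position $u\not\equiv\pm c\pmod p$. By \eqref{frame}, the projector $A\to A^c$ is filtered, and its $\gr$ is induced by the projectors $\bar W_\bb\to\bar W{}^c_\bb$.

Suppose $p\nmid c$. Call a position \emph{special} if it is $\equiv\pm c\pmod p$ and its parity is opposite to that of the weights. Exactly one special position $u_k$ lies strictly between $pk$ and $pk+p$, and
\[
u_{k-1}+u_k=2pk,\qquad u_{k+2}=u_k+2p .
\]
The weight spaces of $M^c$ between $u_{k-1}$ and $u_k$ are identified by $f$ with $M^c[k]=M^c_{pk}\oplus M^c_{pk+1}$; one of these two terms is zero by parity. At position $u_k$, the operator $f$ gives a map $\theta:M^c[k+1]\to M^c[k]$. We set
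\[
\Res M^c=\bigoplus_kM^c[k],
\]
with $M^c[k]$ in weight $k$ and with the operator $\theta^2=f^p$. A string of length $u_j$ meets $M^c[k]_\Q$ exactly when $|k|\le j$, so $\Res M^c$ is a lattice.

If $v\equiv|\bb|\pmod2$, the special positions $u_k$ of $A^c$ and $u'_k$ of $W^c_\bb$ are related by
\begin{equation}\label{shift}
u'_{k-v}=u_k-pv .
\end{equation}

\subsection{}
For a lattice $N$, let $\Ind N=\Z_p[x]\otimes_{\Z_p[x^p]}N$, where $x^p$ acts on $N$ as $f$. We give it the operator $x$, and we place $x^i\otimes N_h$ in weight $ph+p-1-2i$. This construction multiplies the lengths of strings by $p$, and $K_{pk}(\Ind N)=K_k(N)$.

\begin{lemma}\label{ind}
Let $B$ be admissible, let $T$ be an $\SL_2$-lattice and put $N=B\otimes T\tw$. Then $\Ind N$ is admissible. The relations \eqref{frame} hold on $\bar{\Ind N}=\bar B\otimes(\St\otimes\bar T{}^{(1)})$, the level being the weight in $B$.
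\end{lemma}

\begin{proof}
The assertions on $f$ are clear. A computation on strings gives, for $v\in N_h$ and $0<i<p$,
\[
e(x^i\otimes v)=x^{i-1}\otimes\big(p^2fe+pi(h+1)-i^2\big)v,\qquad e(1\otimes v)=x^{p-1}\otimes p^2ev .
\]
On $N$, the operator $E=-pe=e_T-pe_B$ has integral divided powers, and $p^2fe=-pfE$. So $e$ is integral on $\Ind N$ and reduces to the operator $e$ of $\St$.

By \eqref{cas}, the factors in parentheses are polynomials in $\Omega$. They can therefore be moved past powers of $E$, and they remain congruent to $-i^2$. Since $\prod_{0<i<p}(-i^2)\equiv1$, we get
\[
e^{(pk)}(1\otimes v)=1\otimes\frac{(-p)^kk!}{(pk)!}\,U E^{(k)}v
\]
with an integral operator $U\equiv1\pmod p$. The fraction is also $\equiv1$, and $E^{(k)}\equiv e_T^{(k)}$. This proves the claim for $e^{(pk)}$ on $1\otimes N$. It follows on $x^i\otimes N$, because $e^i:x^i\otimes N\to1\otimes N$ is bijective. Finally, $e$ and the $e^{(pk)}$ generate all divided powers of $e$.
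\end{proof}

\section{Frobenius descent over $\Z_p$}

Modulo $p$ one has $f^p=L_p$. This identity underlies the recursions of Han and Monsky \cite{HM} and of \cite{KMRR}. It fails over $\Z_p$, and the following lifting lemma takes its place.

\begin{lemma}\label{lift}
Assume that $B_\bb\otimes B_{\bb'}$ has \textup{(W)} for all $\bb,\bb'\in E_p(\ba)$. Let $T$ be tilting, let $1\le\ell\le p$, and put $Z=\Ind(B_\bb\otimes T\tw)\otimes\delta_\ell$. For every $\SL_2$-map
\[
\gamma:\St\otimes\bar T{}^{(1)}\otimes\bar\delta_\ell\to\bar W_\bb ,
\]
there is a filtered morphism $\alpha:Z\to A$ with $\gr\alpha=1\otimes\gamma$. The same holds for maps in the opposite direction.
\end{lemma}

\begin{proof}
Take first $\ell=1$, and write $B=B_\bb$ and $N=B\otimes T\tw$. By restriction to $1\otimes N$, morphisms $\Ind N\to A$ correspond to linear maps $\varphi:N\to A$ such that
\[
\varphi(N_h)\subset A_{ph+p-1},\qquad f^p\varphi=\varphi\circ(f_B-pf_T).
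\]
These maps form a saturated submodule of $\Hom(N,A)$. So their reductions form a space $\mathcal H$ of dimension $\langle\ch\Ind N,\ch A\rangle$. We will determine $\mathcal H$ by finding two constraints on it and counting dimensions.

Write $f^p=L_p+p\rho$ with $\rho\in\Z[x_0,\dots,x_d]$, and put $D\varphi=L_p\varphi-\varphi f_B$. Then $D\varphi=-p(\rho\varphi+\varphi f_T)$. The operator $\varphi\mapsto\rho\varphi+\varphi f_T$ commutes with $D$, so $D^k\varphi$ is divisible by $p^k$ for every $k$. Now
\[
\Hom(N,A)=\bigoplus_{\bb'}\Hom(B,B_{\bb'})\otimes\Hom(T,W_{\bb'}),
\]
and $D$ acts on the first factors, which are the duals of the lattices $B\otimes B_{\bb'}$. Let $\mathcal K_{\bb'}$ be the kernel of $D$ on $\Hom(B,B_{\bb'})$. Lemma \ref{weyl}(3) shows that $\bar\varphi\in\bigoplus\bar{\mathcal K}_{\bb'}\otimes\Hom(\bar T,\bar W_{\bb'})$.

Next, morphisms commute with the $e^{(k)}$. By \eqref{frame} and Lemma \ref{ind}, these act modulo $p$ on the second factors only. Therefore
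\begin{equation}\label{incl}
\mathcal H\subset\bigoplus_{\bb'}\bigoplus_{\lambda\ge0}(\bar{\mathcal K}_{\bb'})_{-\lambda}\otimes\Hom^+(\bar T{}^{(1)},\bar W_{\bb'})_{p\lambda+p-1},
\end{equation}
where $\Hom^+$ denotes the maps commuting with all $e^{(k)}$.

In each term, the dimension of the first factor is the multiplicity of $[\lambda+1]$ in $\ch B\,\ch B_{\bb'}$. By the universal property of Weyl modules, the second factor is
\[
\Hom_{\SL_2}\big(\St\otimes(\bar V(\lambda)\otimes\bar T)^{(1)},\,\bar W_{\bb'}\big).
\]
Here the source has a Weyl filtration and the target is tilting. So the right side of \eqref{incl} has dimension
\[
\sum_{\bb'}\big\langle[p](\ch B\ch B_{\bb'}\ch T)^{(1)},\ch W_{\bb'}\big\rangle
=\Big\langle[p](\ch N)^{(1)},\sum_{\bb'}(\ch B_{\bb'})^{(1)}\ch W_{\bb'}\Big\rangle .
\]
This equals $\langle\ch\Ind N,\ch A\rangle$, so \eqref{incl} is an equality. In particular, $\mathrm{id}_{\bar B}\otimes\gamma|_{1\otimes\bar T}$ lifts to some $\varphi$. The morphism $\alpha(x^i\otimes v)=f^i\varphi(v)$ has the required properties, by \eqref{frame}.

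For general $\ell$, apply this to $A\otimes\delta_\ell=A(\ba,\ell-1)$. That lattice has the same $B_\bb$, with $W_\bb$ replaced by $W_\bb\otimes\delta_\ell$. We conclude by adjunction, since $\delta_\ell$ is self-dual.

The opposite direction follows by transposition. Indeed, pairing $x^j$ with $x^{c-1-j}$ identifies $\delta_c$ with its dual, on which $f$ acts by its transpose. These identifications respect \eqref{dec}, and they identify the dual of $\Ind N$ with $\Ind$ of the dual of $N$. Levels change sign, so transposes of filtered maps are filtered.
\end{proof}

\begin{proposition}\label{descent}
Let $p$ be any prime, $\ba\in\N^{d+1}$ and $A=A(\ba)$.
\begin{enumerate}
\item There are tilting lattices $T^c_\bb$ such that, with $N^c=\bigoplus_\bb B_\bb\otimes T^c_\bb\tw$,
\[
A^0\cong\Ind N^0,\qquad \Res A^c\cong N^c\quad(p\nmid c).
\]
They satisfy $[p](\ch T^0_\bb)^{(1)}=\ch W^0_\bb$, and $\ch T^c_\bb=\ch\Res W^c_\bb$ for $p\nmid c$.
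\item One has $A=P\oplus Q$, where $Q$ is a direct summand of a sum of lattices
\[
\Ind(B_\bb\otimes T(\lambda)\tw)\otimes\delta_\ell,\qquad 1\le\ell\le p,\quad p\lambda+\ell-1\le d(p-1),
\]
and $P^0=0$. For $p\nmid c$, the lattice $\Res P^c$ is a direct sum of copies of the $B_\bb$, and $e$ is divisible by $p$ at the special positions of $P^c$.
\item $A$ has property \textup{(W)}.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\max a_i$, for all $d$ at once. The case $\ba=0$ is trivial. Otherwise $B_\bb\otimes B_{\bb'}=A(\bb,\bb')$ has (W) by induction, so Lemma \ref{lift} applies.

1) By the description of tilting modules, $\bar W{}^0_\bb=\St\otimes(\bar T{}^0_\bb)^{(1)}$ with $T^0_\bb$ tilting. Lemma \ref{lift} gives a morphism $\Ind N^0\to A^0$ which is injective modulo $p$. The ranks agree by \S\ref{blocks}, so it is an isomorphism.

2) Let $p\nmid c$. Let $\pi$ be a filtered idempotent endomorphism of $A$, with image $M\subset A^c$. Suppose that $\gr\pi$ is induced by $\SL_2$-projectors of the $\bar W_\bb$ onto submodules $V_\bb\subset\bar W{}^c_\bb$. We claim that
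\begin{equation}\label{res}
\Res M\cong\bigoplus_\bb B_\bb\otimes T_\bb\tw,\qquad
\rk(T_\bb)_k=\dim(V_\bb)_{pk}+\dim(V_\bb)_{pk+1},
\end{equation}
with $T_\bb$ tilting.

For $\ell\in\{p,p-1\}$, write the block $0$ of the tilting module $V_\bb\otimes\bar\delta_\ell$ as $\St\otimes\bar T{}^{(1)}_{\bb,\ell}$. Then $1\otimes\bar T_{\bb,\ell}$ is the kernel of $e$ on the weights $\equiv-1\pmod p$ of $V_\bb\otimes\bar\delta_\ell$. Let $y$ be the variable of $\delta_\ell$. An element $\sum w_i\otimes y^i$ is killed by $e$ if and only if
\[
ew_i=-(i+1)(\ell-1-i)w_{i+1}\qquad(0\le i<\ell),
\]
where $w_\ell=0$. So setting $y=0$ identifies $(\bar T_{\bb,\ell})_k$ with the kernel of $e^\ell$ on $(V_\bb)_{pk+p-\ell}$. This kernel is the whole weight space, because $e^p=0$ and $e$ is bijective on $V_\bb$ at positions divisible by $p$.

Lift the inclusions of these blocks to morphisms $\Ind(B_\bb\otimes T_{\bb,\ell}\tw)\to A\otimes\delta_\ell$. Restrict them to $1\otimes B_\bb\otimes T_{\bb,\ell}$, set $y=0$, and apply $\pi$. We get a morphism $\bigoplus_{\bb,\ell}B_\bb\otimes T_{\bb,\ell}\tw\to\Res M$ between lattices of equal rank, whose $\gr$ is injective. This proves \eqref{res}. Taking $M=A^c$ completes the proof of (1).

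3) Write $\bar W_\bb=V_\bb\oplus V'_\bb$, where $V_\bb$ is a sum of modules $\bar\delta_\ell$ with $\ell<p$, and $V'_\bb$ is a sum of modules $\bar T(\nu)$ with $p-1\le\nu\le(d+1)(p-1)$. If $\nu=p-1+(\ell-1)+p\lambda$ with $1\le\ell\le p$, then $\bar T(\nu)$ is a summand of $\St\otimes\bar T(\lambda)^{(1)}\otimes\bar\delta_\ell$.

By Lemma \ref{lift}, there are a sum $Z$ of lattices as in (2) and filtered morphisms $\alpha:Z\to A$ and $\beta:A\to Z$ such that $\gr(\alpha\beta)$ is induced by the projectors onto the $V'_\bb$. The idempotent $\lim_j(\alpha\beta)^{j!}$ has the same $\gr$. Let $Q$ be its image and $P$ its kernel. Since $\alpha\beta$ is bijective on $Q$, this lattice is a summand of $Z$.

As the $V_\bb$ have no block $0$, we have $P^0=0$. Apply \eqref{res} to the projector $\pi$ onto $P^c$. The weights of $V_\bb^c$ have absolute value at most $p-2$, so $T_\bb$ is concentrated in weight $0$. Moreover $\pi$ maps $\bigoplus\bar B_\bb\otimes V^c_\bb$ bijectively onto $\bar P{}^c$ and commutes with $e$. On $V_\bb^c$ the operator $e$ vanishes at the special positions. By \eqref{frame} and \eqref{shift}, the same is true on $\bar P{}^c$. This proves (2).

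4) Let $N=B_\bb\otimes T(\lambda)\tw$. By \eqref{tensor} and Lemma \ref{weyl}(2), $\Gamma'N$ has a Weyl filtration. By \eqref{gammap}, its generators also generate $\Gamma\Ind N=\bigoplus_{i<p}x^i\otimes\Gamma'N$. Hence $\Ind N$ has (W). By \eqref{tensor} and Lemma \ref{weyl}, so has $\Ind N\otimes\delta_\ell$, and therefore so has $Q$.

It remains to treat $M=P^c$. Let $v\in M\cap fM_\Q$ be homogeneous. We have $v\in\Gamma_+M$ if its weight is negative, or if $f$ is bijective onto its weight space. So we may assume that its weight is $u_k-1$ with $k\ge0$. Write $v=\theta v'$ with $v'\in M[k+1]_\Q$. The lattice $\Res M$ has (W) by (2) and induction, so
\[
\theta^2v'=\sum_{i\ge1}\theta^{2i}v_i/i!\qquad\text{with }v_i\in M[k-1+2i].
\]
Since $\theta^2$ is injective in the positive weight $k+1$, we get $v=\sum\theta^{2i-1}v_i/i!$. The $i$-th term lies in $f^{j}M/i!$ with $j=p(i-1)+1\ge i$, hence in $\Gamma_+M$. This proves (3).
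\end{proof}

\section{The order of the torsion}

Let $\iota_h(M)$ and $\iota'_h(M)$ be the lengths of $(\Gamma M/M)_h$ and $(\Gamma'M/M)_h$. We claim that
\begin{equation}\label{index}
\iota_h(A)=\sum_{\bb\in E_p(\ba)}\sum_v\iota'_v(B_\bb)\,\rk(W_\bb)_{h-pv}.
\end{equation}
This can be checked block by block. For $A^0=\Ind N^0$ it follows from \eqref{gammap} and \eqref{tensor}. For $p\nmid c$ and a weight $h$ between $u_{k-1}$ and $u_k$, the same two formulas give
\[
\iota_h(A^c)=\iota'_k(N^c)=\sum_{\bb,v}\iota'_v(B_\bb)\rk(T^c_\bb)_{k-v},
\]
and $\rk(T^c_\bb)_{k-v}=\rk(W^c_\bb)_{h-pv}$ by \eqref{shift}.

In \eqref{dec} one has $L_{pj}=L_j\otimes1$. So Lemma \ref{weyl}(2) and induction on $\max a_i$ turn \eqref{index} into
\begin{equation}\label{index2}
\iota_h(A)=\sum_{q=p,p^2,\dots}\ \sum_{k\ge1}\rk\big(L_q^k:A_{h+2qk}\to A_h\big).
\end{equation}

\begin{proposition}\label{order}
Let $d\ge2$, $m,n\ge0$ and $|\ba|=m+n-1$, and put $u=|m-n|$. The torsion subgroup of $H^d(\mu)_\ba$ has order
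\[
\prod_{p\ \mathrm{prime}}\ \prod_{q=p,p^2,\dots}p^{\tau_q},\qquad
\tau_q=\sum_{\bb\in E_q(\ba)}\ \sum_{c\ge1}c\,g_c(\bb)\,\Phi^q_{\ba,\bb}(u+q+qc).
\]
\end{proposition}

\begin{proof}
Fix $p$. As $u\ge0$, the operator $f$ is injective at position $u$. By Proposition \ref{descent}(3), we may use the basis of Lemma \ref{weyl}(1), in which $f\cdot f^{(k-1)}v_i=kf^{(k)}v_i$. Hence $K_u(\Gamma A)$ has length
\[
\sum_{k\ge1}v_p(k)g_{u+2k}(\ba)=\sum_{q}\sum_{k\ge1}\big(\rk A_{u-1+2qk}-\rk A_{u+1+2qk}\big).
\]
Since $\Gamma A=A+\Gamma_+A$, the cokernels of $f$ on $A$ and on $\Gamma A$ have the same torsion free quotient. By the snake lemma, the length of $K_u(A)$ is therefore that of $K_u(\Gamma A)$ plus $\iota_{u+1}(A)-\iota_{u-1}(A)$. By \eqref{index2} it equals
\[
\sum_q\big(\nu_q(u-1)-\nu_q(u+1)\big),\qquad
\nu_q(h)=\sum_{k\ge1}\rk\ker\big(L_q^k:A_{h+2qk}\to A_h\big).
\]
Now use \eqref{dec} for the modulus $q$, where $L_q=f\otimes1$. A string of length $c$ of $B=B_\bb$ contributes $c$ to $\sum_k\rk\ker(f^k:B_{v+2k}\to B_v)$ if $v=-c-1-2j$ with $j\ge0$, and $0$ otherwise. Thus
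\[
\nu_q(h)=\sum_\bb\sum_{c\ge1}c\,g_c(\bb)\sum_{j\ge0}\rk(W_\bb)_{h+q+qc+2qj},
\]
and $\nu_q(u-1)-\nu_q(u+1)=\tau_q$.
\end{proof}

\begin{rmk}
For $m=n$ the order was known \cite[Cor.~1]{Liu}. For $\ba=(1,\dots,1)$ the whole group is given by Wilson's diagonal form \cite{Wil}. Property (W) may be seen as an extension to all $\ba$ of the freeness over divided powers behind Wilson's theorem.
\end{rmk}

\section{The case $p\ge d$}

\subsection{}
Let $R=\Z_p[t]$. A \emph{window} is a set of at most $p$ positions of the form $I=\{u,u+2,\dots,u+2\ell-2\}$. Let $C_I(M)$ be the cokernel of
\[
f+t:\ \bigoplus_{u\in I}M_{u+1}\otimes R\to\bigoplus_{u\in I}M_{u-1}\otimes R,
\]
where the component of $t$ falling outside the target is omitted. It is a graded $R$-module: the terms indexed by $u$ are generated in degree $u$, and $\deg t=-2$.

We say that $M$ has \emph{property} (S) if, for every window $I$, the graded module $C_I(M)$ is a direct sum of cyclic modules $R/(\sigma t^c)$ with $\sigma\in\Z_p$ and $c\ge0$. Finitely generated graded $R$-modules satisfy the Krull--Schmidt theorem, since their graded endomorphism rings are finite over $\Z_p$. So (S) passes to direct summands.

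Let $Y$ be any graded $\Z_p$-module with an operator $f$ of weight $-2$, whose weights lie in $k-I$. The cokernel of $f$ on $M\otimes Y$ at position $k$ is the component of degree $k$ of $C_I(M)\otimes_RY$, where $t$ acts on $Y$ as $f$. A summand $R/(\sigma t^c)$ generated in degree $u$ therefore contributes
\begin{equation}\label{test}
Y_{k-u}\big/\sigma f^cY_{k-u+2c},
\end{equation}
naturally in $Y$. Conversely, $C_I(M)$ is itself such a cokernel: take $Y=R[y]/(y^{|I|})$, with $R$ in weight $0$ and $f=ty$. The grading of $C_I(M)$ then comes from the second grading $\deg y=2$, $\deg t=-2$. All decompositions in the next proof respect this second grading.

\begin{lemma}\label{S}
If $p\ge d$, then $A(\ba)$ has \textup{(S)} for all $\ba\in\N^{d+1}$.
\end{lemma}

\begin{proof}
This is clear for $\ba=0$. By induction we may assume that the $B_\bb$ have (S). We treat the two summands of Proposition \ref{descent}(2) in turn.

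1) Let $M=\Ind(B_\bb\otimes T(\lambda)\tw)\otimes\delta_\ell$ with $p\lambda+\ell-1\le p(p-1)$. Then $\lambda\le p-1$, so $T(\lambda)=\delta_{\lambda+1}$. If $\ell\ge2$, then $\lambda\le p-2$.

Let $I$ be a window of size $\ell'$, and give $Y'=R[x,y]/(x^\ell,y^{\ell'})$ the operator $-(-x-ty)^p$. By the definition of $\Ind$, the module $C_I(M)$ is one weight component of the cokernel of $f$ on $B_\bb\otimes T(\lambda)\tw\otimes Y'$.

The degrees in $x,y$ occurring in $Y'$ are at most $2p-2$. So the operator of $Y'$ consists of maps from degree $j$ to degree $j+p$, for $0\le j\le\ell+\ell'-2-p$, and no degree is involved in two of them. Index the source monomials by their $x$-exponent $l$, and the target monomials by their $x$-exponent $\ell-1-k$. Up to a global sign, the matrix entries are
\[
\binom pi t^i,\qquad i=p-\ell+1+k+l,
\]
and here $1\le i\le p-1$. Since $\frac1p\binom pi\equiv(-1)^{i-1}/i$, the leading principal minors of $\big(\frac1p\binom pi\big)$ reduce, up to sign, to non-zero Cauchy determinants. Gaussian elimination along the diagonal is therefore possible over $R$. It splits $Y'$ into copies of $R$ with operator $0$ and copies of $R[w]/(w^2)$ with operator $-pt^sw$. The latter occur only if $\ell\ge2$.

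Thus $C_I(M)$ is a sum of cokernels of $f$, each at a single position, on modules $B_\bb\otimes Y$, where
\[
Y=R[x]/(x^{\lambda+1}),\ f=-px,\qquad\text{or}\qquad Y=R[x,w]/(x^{\lambda+1},w^2),\ f=-p(x+t^sw).
\]
In both cases $Y$ has at most $p$ weights. By (S) for $B_\bb$, we are reduced to the modules \eqref{test}. Between two weight spaces of $Y$, the map $(-f/p)^c$ is surjective or split injective, with one exception. In the second case, the map from the highest to the lowest weight is the $1\times1$ matrix $((\lambda+1)t^s)$. Hence every module \eqref{test} has the required form, and $Q$ has (S).

2) Let $M=P^c$. A window contains at most two special positions, and the bijective components of $f$ can be eliminated from the presentation of $C_I(M)$. If at most one component remains, the presentation has constant coefficients and we are done. Otherwise it is obtained, by the substitution $t\mapsto\pm t^{(u_k-u_{k-1})/2}$, from the map
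\begin{equation}\label{two}
\begin{pmatrix}\theta&t\\0&\theta\end{pmatrix}:(M[k+1]\oplus M[k])\otimes R\to(M[k]\oplus M[k-1])\otimes R .
\end{equation}

Put $\zeta=(\Omega-u_0^2)/4p$ and $\zeta_j=(u_j^2-u_0^2)/4p\in\Z$. On the two sides of the position $u_j$, the operator $\zeta-\zeta_j$ equals $(e/p)f$ and $f(e/p)$. By Proposition \ref{descent}(2), $\zeta$ is therefore an endomorphism of $M$, with integer eigenvalues. After passing to a summand, we may assume that these eigenvalues are all congruent modulo $p$. Then $f$ is bijective at $u_j$ unless $\zeta_j$ lies in their class.

Now $\zeta_{j+2}-\zeta_j=u_j+p$ is a unit. So if $f$ is bijective neither at $u_k$ nor at $u_{k-1}$, it is bijective at both $u_{k-2}$ and $u_{k+1}$. In that case the cokernel of \eqref{two} is isomorphic to $C_{\{k-1,k+1\}}(\Res M)$. This has the required form, because $\Res M$ is a summand of a sum of lattices $B_\bb$.
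\end{proof}

\subsection{}\label{summands}
Let $M$ have (S). Setting $t=0$ shows that the summands $R/(p^j)$, $j\ge1$, of $C_I(M)$ generated in degree $u$ correspond to the cyclic factors of $K_u(M)$. Inverting $p$ shows that the summands $R/(p^jt^c)$ with $c\ge1$ correspond to the strings of length $c$ such that $\pm c\in I$; they are generated in degree $c$. Their exponents $j$ do not depend on the window containing $\pm c$. To see this, use \eqref{test} to pass to the smallest such window. All other summands are free.

We record these exponents in polynomials in a variable $\xi$. Let $\kappa_u(M)$ be the sum of $\xi^j$ over the cyclic factors $\Z/p^j$ of $K_u(M)$; this makes sense for any lattice. For $0<c<p$, let $\eta_c(M)$ be the sum of $\xi^j$ over the summands $R/(p^jt^c)$ above. For $M=A(\ba)$ we write $\kappa_u(\ba)$ and $\eta_c(\ba)$, and we set
\[
\widehat\kappa_v(\ba)=
\begin{cases}
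\kappa_{|v|}(\ba)+\xi^{|v|}\eta_{|v|}(\ba)&\text{if }-p<v<0,\\
\kappa_{|v|}(\ba)&\text{otherwise.}
\end{cases}
\]
Thus the multiplicity of $\Z/p^j$ in $H^d(\mu)_\ba$ is the coefficient of $\xi^j$ in $\kappa_{|m-n|}(\ba)$. For $\ba=0$ one has $\eta_1=1$, and all the other $\kappa_u$ and $\eta_c$ vanish. Since $b_i\le a_i/p$, the following proposition determines them for every $\ba$.

\begin{proposition}\label{structure}
Let $p\ge d$ and $\ba\in\N^{d+1}$. For $u\in\Z$, put
\[
\Sigma_u=\sum_{\bb\in E_p(\ba)}\ \sum_{v\in\Z}\Phi^p_{\ba,\bb}(u+p-pv)\,\widehat\kappa_v(\bb).
\]
\begin{enumerate}
\item For $u\ge0$, one has $\kappa_u(\ba)=\Sigma_u$.
\item For $0<c<p$, the polynomial $\eta_c(\ba)$ differs from $\Sigma_{-c}-\Sigma_c$ by a constant, and its value at $\xi=1$ is $g_c(\ba)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both sides vanish when $u$ or $c$ has the parity of $|\ba|$, so we exclude that case. The weights of $W_\bb$ are at most $p^2-1$. Hence each $T^c_\bb$ is a sum of lattices $\delta_\ell$ with $\ell\le p$.

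Let $k\ge0$. The cokernel of $f$ on $B_\bb\otimes\delta_\ell\tw$ at position $k$ is $C_I(B_\bb)/(t+p)$, where $I$ is the window of size $\ell$ centred at $k$. If $I$ contains a negative position, it also contains its opposite. So by \S\ref{summands}, the torsion of this cokernel is recorded by $\sum_{v\in I}\widehat\kappa_v(\bb)$. Therefore
\begin{equation}\label{kN}
\kappa_k(N^c)=\sum_{\bb,v}\rk(T^c_\bb)_{k-v}\,\widehat\kappa_v(\bb)\qquad(k\ge0).
\end{equation}
For $c=0$ one has $\rk(T^0_\bb)_j=\Phi^p_{\ba,\bb}(pj+p)$. Since $K_{pk}(A)=K_k(N^0)$, this proves (1) when $p\mid u$.

Let now $p\nmid c$. Counting strings gives
\[
\rk(T^c_\bb)_j=\sum_{i\ge|j|}g_{u'_i}(\br)=\sum_{i\ge j}g_{u'_i}(\br)=\Phi^p_{\ba,\bb}(u'_j)+\Phi^p_{\ba,\bb}(u'_{j+1}),
\]
where the second equality uses $u'_{-1-i}=-u'_i$. If $\widehat\kappa_v(\bb)\ne0$, then $v-1\equiv|\bb|\pmod 2$, and \eqref{shift} gives $u'_{i-v+1}=u_i+p-pv$. So \eqref{kN} becomes
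\[
\kappa_k(N^c)=\Sigma_{u_{k-1}}+\Sigma_{u_k}.
\]

On the other hand, $N^c\cong\Res A^c$. The cokernel of $\theta^2:A^c[k+1]\to A^c[k-1]$ is $C_I(A^c)/(t-1)$, where $I$ is the window from $u_{k-1}$ to $u_k$. At these two positions, $f$ is bijective on the other blocks of $A$. For $k\ge1$, Lemma \ref{S} and \S\ref{summands} thus give
\[
\kappa_{u_{k-1}}(\ba)+\kappa_{u_k}(\ba)=\Sigma_{u_{k-1}}+\Sigma_{u_k}.
\]
Both $\kappa_u(\ba)$ and $\Sigma_u$ vanish for large $u$, so (1) follows by descending induction.

For $k=0$ the window runs from $-u_0$ to $u_0$, and the strings of length $u_0$ also contribute. All strings of $A$ of that length lie in $A^c$, and $A^c$ has no shorter ones. So $2\kappa_{u_0}(\ba)+\eta_{u_0}(\ba)$ equals $\Sigma_{-u_0}+\Sigma_{u_0}$ up to a constant. Together with (1) and \S\ref{summands}, this proves (2).
\end{proof}

\begin{rmk}
The numbers $\Phi^p_{\ba,\bb}$ are the coefficients of the sums of truncated Schur polynomials in the character recursion of \cite{KMRR}. The idea of recovering the cokernel of $f$ from that of $f^p$ also comes from there. Proposition \ref{structure} lifts that recursion to $\Z_p$.

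For example, let $p=d=3$ and $\ba=(5,2,2,2)$. The only $\bb$ is $(1,0,0,0)$, with $\br=(2,2,2,2)$ and $\widehat\kappa_{-2}(\bb)=\xi^2$. So $\kappa_0(\ba)=g_9(\br)\xi^2=\xi^2$. Indeed, $K_0(\ba)$ is cyclic of order $\binom{6}{2,2,2}=90$.
\end{rmk}

\section{The case $p<d$}\label{small}

Propositions \ref{descent} and \ref{order} hold for these primes, but the hypothesis of Proposition \ref{structure} cannot be dropped. For instance, $K_0(3,1,1,1,1)=\Z/24$, whereas the recursion would give no $2$-torsion. We have not determined the group structure in this range.

Recall that the sandpile group of a graph is the torsion of the cokernel of its Laplacian. For the $k$-dimensional cube, its odd part was found by Bai \cite{Bai}. As far as we know, its $2$-part has not been determined.

\begin{proposition}
Let $k\ge1$, $d=4k$, $m=2k$ and $n=4k+2$. Let $\ba$ have $k$ entries equal to $3$ and $3k+1$ entries equal to $1$. Then the $2$-part of the sandpile group of the $k$-cube is a direct summand of $H^d(\mu)_\ba$.
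\end{proposition}

\begin{proof}
Take $p=2$. By Proposition \ref{descent}(1), $A=\Ind(\delta_2^{\otimes k}\otimes T\tw)$, where $T$ is tilting of highest weight $2k$. We need the cokernel of $f$ on $\delta_2^{\otimes k}\otimes T\tw$, $k$ steps below the highest weight. It involves only the non-negative weights of $T$. In those weights, by Lemma \ref{weyl}(1), the elements $f^{(j)}v$, with $v$ a generator of $T_{2k}$, span a direct summand for $f$.

The corresponding summand of the cokernel has generators $x_J$, for $J\subset\{1,\dots,k\}$, and relations
\[
2(k-|J|)\,x_J=\sum_{i\notin J}x_{J\cup\{i\}} .
\]
This is the matrix of the Laplacian $\sum(1-s_i)$ on $\Z_2[s_1,\dots,s_k]/(s_i^2-1)$, in the basis $\prod_{i\in J}(1+s_i)$.
\end{proof}

\section{The case $G=\SL_3$}

Let $d=2$. Proposition \ref{structure} then applies to every prime, but the answer can also be written without recursion. Let $\mathcal T$ be the set of $\bb\in\N^3$ such that $|\bb|$ is even and each $b_i$ is at most the sum of the other two. Put
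\[
D_q(\ba)=\min_{\bb\in\mathcal T}\ \sum_{i=0}^2|a_i+1-q(b_i+1)| .
\]
This is the taxicab distance which appears in Han's theorem on syzygy gaps in characteristic $p$ \cite{Han}.

\begin{proposition}\label{sl3}
Let $m,n\ge0$ and $|\ba|=m+n-1$. Then
\[
H^2(m,-n-2)_\ba\cong\Z^{\max(0,\,g_{n-m}(\ba))}\oplus\bigoplus_{j\ge1}\Z/N_j,
\]
where $N_j$ is the product of one factor $p$ for each prime power $q=p^k$, $k\ge1$, such that
\[
D_q(\ba)+|m-n|+2j\le q .
\]
\end{proposition}

\begin{proof}
We compute $\tau_q$ in Proposition \ref{order}. For $\bb\in E_q(\ba)$, put $D=\sum|a_i+1-q(b_i+1)|$. The longest string of $A(\br)$ has length $3q-2-D$. So the only term that can be non-zero is $g_1(\bb)g_{u+2q}(\br)$, and it requires $D\le q-2-u$. By the Clebsch--Gordan rule, $g_1(\bb)$ is $1$ if $\bb\in\mathcal T$ and $0$ otherwise. Distinct points of $q\mathcal T$ are at distance at least $2q$, so at most one $\bb$ contributes, and for it $D=D_q(\ba)$.

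For that $\bb$, put $i=(q-2-u-D)/2$. Then $g_{u+2q}(\br)$ is the difference of the ranks of $A(\br)$ in degrees $i$ and $i-1$. Since $i\le\min(r_0,r_1,r_2)$, this difference is $i+1$. Hence
\[
\tau_q=\max\big(0,\tfrac12(q-D_q(\ba)-u)\big).
\]
It follows that $|K_{u+2j-2}(\ba)|/|K_{u+2j}(\ba)|=N_j$ for all $j\ge1$.

Chen, Guo, Jin and Liu proved that, for $d=2$ and $u\ge0$, the group $K_{u+2}(\ba)$ is obtained from $K_u(\ba)$ by deleting its largest invariant factor \cite[Thm.~1.1(iii)]{CGJL}. So $N_j$ is the $j$-th largest invariant factor of $K_u(\ba)$.
\end{proof}

\begin{rmk}
\begin{enumerate}
\item Up to the diagram automorphism, every other line bundle on the flag scheme of $\SL_3$ has free cohomology, by Kempf's vanishing theorem and Serre duality. So the integral cohomology of all line bundles on this scheme is now known, as an abelian group graded by weights.
\item Take $m=n$ and $\ba=(\alpha+\beta-1,\alpha+\gamma-1,\beta+\gamma-1)$. The group is then the cokernel of the Carlitz matrix $\big(\binom{\alpha+\beta}{\beta+i-j}\big)_{1\le i,j\le\gamma}$, whose determinant counts the plane partitions in an $\alpha\times\beta\times\gamma$ box. The problem of finding this cokernel is discussed in \cite{Prop,Kup,CGJL}, and Proposition \ref{sl3} solves it.

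For example, let $(\alpha,\beta,\gamma)=(4,4,2)$. The prime powers $3,7,8,9$ contribute to $N_1$, and $7,8$ contribute to $N_2$. The cokernel is $\Z/126\oplus\Z/14$, in agreement with the special case computed in \cite{CGJL}.
\end{enumerate}
\end{rmk}

\begin{thebibliography}{KMRR26}
\bibitem[Bai03]{Bai} H.~Bai, \emph{On the critical group of the $n$-cube}, Linear Algebra Appl. 369 (2003).
\bibitem[CGJL11]{CGJL} C.~Chen, A.~Guo, X.~Jin and G.~Liu, \emph{Trivariate monomial complete intersections and plane partitions}, J. Commut. Algebra 3 (2011); arXiv:1008.1426.
\bibitem[GR22]{GR} Z.~Gao and C.~Raicu, \emph{Cohomology of line bundles on the incidence correspondence}, arXiv:2210.03656.
\bibitem[Han91]{Han} C.~Han, \emph{The Hilbert--Kunz function of a diagonal hypersurface}, Ph.D. thesis, Brandeis University, 1991.
\bibitem[HM93]{HM} C.~Han and P.~Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math. Z. 214 (1993).
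\bibitem[Jan03]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Kup02]{Kup} G.~Kuperberg, \emph{Kasteleyn cokernels}, Electron. J. Combin. 9 (2002), R29.
\bibitem[KMRR26]{KMRR} A.~Kyomuhangi, E.~Marangone, C.~Raicu and E.~Reed, \emph{Cohomology characters on the incidence correspondence}, arXiv:2609.01371; see also arXiv:2411.13450.
\bibitem[Liu19]{Liu} L.~Liu, \emph{On the cohomology of line bundles over certain flag schemes}, arXiv:1908.08438.
\bibitem[LP19]{LP} L.~Liu and P.~Polo, \emph{On the cohomology of line bundles over certain flag schemes II}, arXiv:1908.08432.
\bibitem[Proc90]{Proc} R.~A.~Proctor, \emph{Product evaluations of Lefschetz determinants for Grassmannians and of determinants of multinomial coefficients}, J. Combin. Theory Ser. A 54 (1990).
\bibitem[Prop99]{Prop} J.~Propp, \emph{Enumeration of matchings: problems and progress}, MSRI Publ. 38 (1999).
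\bibitem[Wil90]{Wil} R.~M.~Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets}, European J. Combin. 11 (1990).
\end{thebibliography}

\end{document}
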